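\documentclass{amsart}
\usepackage[all]{xy}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\cC}{\mathcal C}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\bbZ}{\mathbb Z}
\DeclareMathOperator{\SmProj}{SmProj}
\DeclareMathOperator{\Chow}{Chow}
\DeclareMathOperator{\KMM}{KMM}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\op}{\mathsf{op}}
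\newcommand{\et}{\mathrm{et}}

\begin{document}

\title[Optimal denominators]{Chow motives versus non-commutative motives: the optimal denominators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kontsevich's comparison theorem embeds rational Chow motives, taken up to Tate twist, into non-commutative motives. We study which denominators it needs. For varieties of dimension at most $d$ and coefficients in $\Lambda\subseteq\bbQ$, the two theories agree modulo nilpotent ideals, over every field, if and only if $(2d)!$ is invertible in $\Lambda$. The ideals are zero as soon as $(3d-1)!$ is invertible. The counterexamples are products of curves. We then compare isomorphism classes and decompositions in the two theories, and lower the denominator to $(d-2)!$ for varieties with a full exceptional collection.
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a field and $\Lambda$ a subring of $\bbQ$. A \emph{variety} will be a smooth projective $k$-scheme, not necessarily connected. Algebraic cycles attach to a variety $X$ its motive $M(X)$ in Grothendieck's category $\Chow_\Lambda$. Perfect complexes attach to it a second motive $NC(X)$, which lives in Kontsevich's category $\KMM^\natural_\Lambda$ of non-commutative motives.

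The second construction does not see the Tate twist, so it should be compared with the orbit category $\pi\colon\Chow_\Lambda\to\Chow_\Lambda\!/_{-\otimes\Lambda(1)}$. Following an idea of Kontsevich, Tabuada \cite[Thm.~1.1]{T} proved that for $\Lambda=\bbQ$ there is a fully faithful functor from the orbit category to $\KMM^\natural_\bbQ$ which takes $\pi M(X)$ to $NC(X)$. Rational coefficients erase all torsion and divisibility phenomena, which leads to the following problem.

\medbreak
\noindent\textbf{Question:} \textit{Which primes must be inverted in order to compare the two motives of varieties of dimension at most $d$?}
\medbreak

Bernardara and Tabuada \cite{BT} observed that the Chern characters and Todd classes which define the comparison make sense once $(2d)!$ is inverted. They obtain compatibility with composition from the rational Riemann--Roch theorem, which gives it modulo torsion. Torsion is more delicate, because a composite is computed on a triple product, of dimension $3d$. In characteristic zero, Pappas' integral Riemann--Roch theorem \cite{P} controls it after inverting $(3d+1)!$. Matsumoto \cite{Ma} proved an integral Riemann--Roch theorem in positive characteristic and deduced an integral form of Kontsevich's theorem along these lines. In the opposite direction, Severi--Brauer varieties show that the primes $p\le d+1$ must be inverted; see \cite{BT}. We know of no earlier obstruction at a larger prime.

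Let $\cC_d$ be the idempotent completion of the full subcategory of $\Chow_\Lambda\!/_{-\otimes\Lambda(1)}$ formed by the $\pi M(X)$ with $\dim X\le d$. Up to isomorphism, it contains every Chow motive $(X,e,m)$ with $\dim X\le d$. Let $\cN_d\subset\KMM^\natural_\Lambda$ be the full subcategory of direct summands of the $NC(X)$ with $\dim X\le d$. Finally, let $m_d$ be the product of the primes $p$ with $2d<p<3d$.

\begin{theorem}\label{thm:main}
For $d\ge1$ and $\Lambda\subseteq\bbQ$, the following are equivalent:
\begin{itemize}
\item[(a)] $(2d)!$ is invertible in $\Lambda$;
\item[(b)] over every field $k$ there are nilpotent ideals $\cI\subset\cC_d$, $\cJ\subset\cN_d$ and a $\Lambda$-linear equivalence $R$ such that the following triangle commutes:
\begin{equation}\label{eq:main}
\xymatrix@R=1.5em{
&(\SmProj^{\le d})^\op\ar[dl]_{\pi M}\ar[dr]^{NC}&\\
\cC_d/\cI\ar[rr]_R^{\sim}&&\cN_d/\cJ .}
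\end{equation}
\end{itemize}
When they hold, one can take $\cI^{d+1}=\cJ^{d+1}=0$ and $m_d\,\cI=m_d\,\cJ=0$, with $R$ compatible with field extensions and with products of total dimension at most $d$.

In particular, if $(3d-1)!$ is invertible in $\Lambda$, then over every field $\cI=\cJ=0$ and $R\colon\cC_d\to\KMM^\natural_\Lambda$ is fully faithful.
\end{theorem}

The implication (b)$\Rightarrow$(a) holds in a stronger form. Call an ideal \emph{rationally nil} if each endomorphism in it has a power which is torsion. Nilpotent ideals and the ideal of all torsion morphisms are examples.

\begin{theorem}\label{thm:sharp}
Let $p\le2d$ be a prime which is not invertible in $\Lambda$, and let $k_0$ be any field. Over some finitely generated extension $k$ of $k_0$ there are two products of curves $X$ and $Y$, of dimension at most $d$, with the following property. For no rationally nil ideals $\cI,\cJ$ is there a fully faithful additive functor
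$$\{\pi M(X),\pi M(Y)\}/\cI\longrightarrow\{NC(X),NC(Y)\}/\cJ$$
taking $\pi M(X)$ to $NC(X)$ and $\pi M(Y)$ to $NC(Y)$. Here braces denote full subcategories.
\end{theorem}

Thus every prime $p\le2d$ is needed, whatever formula one tries and even if torsion is discarded. Letting $d$ grow, we see that $\bbQ$ is the only subring of $\bbQ$ for which Kontsevich's theorem holds, already for products of curves.

\begin{remark}
One point is left open: we do not know whether the ideals can be taken to be zero at the primes $2d<p<3d$. For curves there is no such prime, and for surfaces the only one is $5$. Proposition~\ref{prop:defect} isolates the torsion class responsible.
\end{remark}

The next two sections concern individual motives. Sections \ref{sec:corr} and \ref{sec:ch} collect the tools, and the last three contain the proofs.

\section{Isomorphisms and decompositions}

A nilpotent ideal has no effect on isomorphism classes or on direct sum decompositions. For these questions the primes between $2d$ and $3d$ are therefore harmless.

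\begin{theorem}\label{thm:objects}
Assume that $(2d)!$ is invertible in $\Lambda$, and let $X$ and $Y$ be varieties of dimension at most $d$ over any field.
\begin{itemize}
\item[(i)] There is a bijection between the isomorphism classes of objects of $\cC_d$ and of $\cN_d$. It respects direct sums and takes $\pi M(X)$ to $NC(X)$.
\item[(ii)] $NC(X)\simeq NC(Y)$ if and only if $\pi M(X)\simeq\pi M(Y)$.
\item[(iii)] Each direct sum decomposition of $NC(X)$ comes from a decomposition of $\pi M(X)$ in $\cC_d$, whose terms are unique up to isomorphism.
\end{itemize}
\end{theorem}

Item (ii) applies to derived equivalent varieties, and item (iii) to semi-orthogonal decompositions. The results of \cite{BT} on isomorphisms and decompositions go in the other direction, from Chow motives to non-commutative ones.

\section{Exceptional collections}

A non-commutative motive is of \emph{unit type} if it is a finite sum of copies of $NC(\Spec k)$. This holds for $NC(X)$ when $X$ has a full exceptional collection. A Chow motive is of \emph{Lefschetz type} if it is a finite sum of powers of the Lefschetz motive. For such motives about half of the denominators of Theorem~\ref{thm:main} can be dropped.

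\begin{theorem}\label{thm:unit}
Let $X$ be a connected variety of dimension $d\ge2$ over a field of characteristic different from $d-1$. Assume that $(d-2)!$ is invertible in $\Lambda$. If $NC(X)$ is of unit type, then $M(X)$ is of Lefschetz type.
\end{theorem}

This implication appears in \cite{BT} with the denominator $(2d)!$. In characteristic zero, Sechin's results on Morava $K$-theory \cite[\S6]{Se} cover the primes $p>d$, and Vishik \cite{V} gives closely related lower bounds for the dimension of torsion motives with trivial $K$-theory. For $d\le3$ the theorem is due to Gorchinskiy \cite{Go}, whose strategy we extend. For $d=4$ it says that inverting $2$ suffices. This cannot be improved, because of the complex fourfolds of Lin, Zhang and Zhang \cite[Cor.~1.8]{LZZ}. We do not claim optimality for $d\ge5$.

\section{Two categories of correspondences}\label{sec:corr}

\subsection{Morphisms}
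Write $\CH(W)=\bigoplus_i\CH^i(W)$. For varieties $X$ and $Y$ one has
$$\mathrm{Hom}(\pi M(X),\pi M(Y))=\CH(X\times Y)_\Lambda,\qquad
\mathrm{Hom}(NC(X),NC(Y))=K_0(X\times Y)_\Lambda.$$
See \cite[\S\S6--8]{T}; these identifications do not use rational coefficients. On both sides composition is given by
$$b\circ a=\pr_{XZ*}(\pr_{XY}^*a\cdot\pr_{YZ}^*b).$$
A morphism $f\colon Y\to X$ with transposed graph $\Gamma\subset X\times Y$ is sent to $[\Gamma]$ and to $[\cO_\Gamma]$, respectively. Let $C_d$ and $N_d$ be the two resulting additive categories whose objects are the varieties of dimension at most $d$. Their idempotent completions are $\cC_d$ and $\cN_d$.

\subsection{Invisible correspondences}
Let $H$ be either $\CH(-)_\Lambda$ or $K_0(-)_\Lambda$. Call $a\in H(X\times Y)$ \emph{invisible} if it induces the zero map $H(X_{k'})\to H(Y_{k'})$ for every field extension $k'/k$. Invisible correspondences form an ideal. The next lemma is Rost's nilpotence argument; compare \cite{Br}.

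\begin{lemma}\label{lem:rost}
If $\dim X\le d$, every composite $X=Y_0\to Y_1\to\dots\to Y_{d+1}$ of invisible correspondences $a_1,\dots,a_{d+1}$ is zero.
\end{lemma}

\begin{proof}
On singular schemes let $H$ denote Chow groups, respectively Grothendieck groups of coherent sheaves. For any $k$-scheme $T$ of finite type, $a_s$ defines a map $H(T\times Y_{s-1})\to H(T\times Y_s)$: take the external product with $a_s$, pull back along the diagonal of $Y_{s-1}$, and push forward. This map commutes with proper push-forward and with restriction to open subsets in the variable $T$.

We show by induction that $a_s\circ\dots\circ a_1$ comes from $H(T_s\times Y_s)$ for a reduced closed $T_s\subset X$ of dimension at most $d-s$. Take $T_0=X$. Let $z\in H(T_{s-1}\times Y_{s-1})$ represent the previous composite. Since $a_s$ is invisible, the image of $z$ in $H(T_{s-1}\times Y_s)$ vanishes over the generic points of $T_{s-1}$, hence over a dense open subset. By the localization sequence we may take for $T_s$ the complement of this subset. Finally, $T_{d+1}$ is empty.
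\end{proof}

\section{Chern character and Adams operations}\label{sec:ch}

\subsection{Recollections}
Let $F^iK_0(W)$ be the filtration by codimension of support, with $F^i=F^0$ for $i<0$. We use three classical facts, valid for varieties over any field.

\begin{itemize}
\item[(K1)] The filtration is multiplicative, and $[Z]\mapsto[\cO_Z]$ is a surjective ring homomorphism $\varphi\colon\CH(W)\to\gr K_0(W)$. It commutes with flat pull-back and proper push-forward. See \cite[Ex.~15.1.5]{F} and \cite{Gi}.
\item[(K2)] If $Z$ is integral of codimension $i>0$, then $c_j(\cO_Z)=0$ for $0<j<i$ and $c_i(\cO_Z)=(-1)^{i-1}(i-1)!\,[Z]$. In particular $(i-1)!$ kills the kernel of $\varphi$ in degree $i$. See \cite[Ex.~15.3.6]{F}.
\item[(K3)] (Adams--Riemann--Roch \cite[Ch.~V, \S7]{FL}.) For a morphism of varieties $f\colon V\to W$ and $r\ge1$, one has
$$\psi^r(f_*x)=f_*\big(\theta^r(\Omega_V-f^*\Omega_W)^{-1}\,\psi^rx\big)\quad\text{in }K_0(W)[1/r].$$
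Here $\theta^r$ is the multiplicative class with $\theta^r(L)=1+L+\dots+L^{r-1}$ on line bundles.
\end{itemize}

\subsection{The Chern character}
In the rest of this section $(2d)!$ is invertible in $\Lambda$. Let $s_j$ be the $j$-th Newton polynomial in the Chern classes, with $s_0$ the rank. When $\dim W\le2d$, put $\ch=\sum_{j\le2d}\ch_j$, where $\ch_j=s_j/j!$. The following lemma is well known.

\begin{lemma}\label{lem:ch}
If $\dim W\le2d$, then $\ch\colon K_0(W)_\Lambda\to\CH(W)_\Lambda$ is a ring isomorphism. It commutes with pull-backs, maps $F^i$ onto $\CH^{\ge i}$, induces $\varphi^{-1}$ on graded pieces, and satisfies $\ch_j\psi^r=r^j\ch_j$.
\end{lemma}

\begin{proof}
By the splitting principle, $s_j$ is additive, $s_j(xy)=\sum_i\binom ji s_i(x)s_{j-i}(y)$ and $s_j\psi^r=r^js_j$, all with integral coefficients. Newton's identities and (K2) give $\ch(\cO_Z)=[Z]+(\text{terms of higher codimension})$. So $\ch$ is filtered and $\gr(\ch)\circ\varphi=\mathrm{id}$. As $\varphi$ is surjective, $\gr(\ch)$ is bijective, and hence so is $\ch$.
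\end{proof}

We write $\tilde a=\ch^{-1}(a)$. Let $Y$ be equidimensional of dimension $d_Y\le d$. The denominators of its Todd class involve only primes $\le d+1\le2d$. We may therefore define a unit
$$t_Y=\ch^{-1}(\td T_Y)\in1+F^1K_0(Y)_\Lambda .$$
It satisfies
\begin{equation}\label{eq:todd}
\theta^r(\Omega_Y)\cdot\psi^r(t_Y)=r^{d_Y}\,t_Y .
\end{equation}
Indeed, after applying $\ch$ this becomes an identity between universal polynomials of degree at most $d$ in the Chern classes, with coefficients in $\Lambda$. It can be checked over $\bbQ$, where it follows from
$$\frac{1-e^{-rx}}{1-e^{-x}}\cdot\frac{rx}{1-e^{-rx}}=r\,\frac{x}{1-e^{-x}}.$$

\subsection{Eigenvectors}
Adams operations have long been used to bound the denominators of the Chern character; see \cite{So,H}. For us their advantage is that they exist on a triple product, where $\ch$ is not defined.

\begin{lemma}\label{lem:eigen}
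Let $p>2d$ be a prime, $r>0$ a primitive root modulo $p^2$, and $\dim W\le2d$. Suppose that $x\in K_0(W)_{(p)}$ satisfies $\psi^rx=r^nx$ for some $n\in\bbZ$. Then $\ch_j(x)=0$ unless $j\equiv n\pmod{p-1}$, and $p\cdot\ch_{n+p-1}(x)=0$.
\end{lemma}

\begin{proof}
We have $(r^j-r^n)\ch_j(x)=0$. The factor is a unit of $\bbZ_{(p)}$ unless $p-1$ divides $j-n$, and it has valuation one when $j-n=p-1$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

The implication (b)$\Rightarrow$(a) follows from Theorem~\ref{thm:sharp}, which is proved in the next section. Assume (a). By additivity it is enough to treat equidimensional varieties $X,Y,Z$, of dimensions $d_X,d_Y,d_Z\le d$. Pull-backs along projections are omitted from the notation. By Lemma~\ref{lem:ch} the map
$$R\colon\CH(X\times Y)_\Lambda\longrightarrow K_0(X\times Y)_\Lambda,\qquad R(a)=\tilde a\cdot t_X^{-1},$$
is a $\Lambda$-linear bijection. It commutes with field extensions. It commutes with external products in dimension at most $d$, because $\ch$ and $\td$ are multiplicative.

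It suffices to prove the next two statements for $\Lambda=\bbZ[1/(2d)!]$, and they can be checked after localizing at each prime $p>2d$. In both proofs we fix such a $p$ and take $r$ as in Lemma~\ref{lem:eigen}.

\begin{lemma}\label{lem:graph}
If $\Gamma$ is the transposed graph of $f\colon Y\to X$, then $R[\Gamma]=[\cO_\Gamma]$.
\end{lemma}

\begin{proof}
Let $\iota=(f,\mathrm{id})\colon Y\to X\times Y$ and $x=[\cO_\Gamma]\,t_X=\iota_*f^*t_X$. We must show that $\ch(x)=[\Gamma]$. By (K3) and \eqref{eq:todd},
$$\psi^rx=\iota_*f^*\big(\theta^r(\Omega_X)\,\psi^rt_X\big)=r^{d_X}x.$$
Moreover $x\in F^{d_X}$ and $\ch_{d_X}(x)=[\Gamma]$. The remaining components have degree $j$ with $0<j-d_X\le d<p-1$, so they vanish by Lemma~\ref{lem:eigen}.
\end{proof}

For $a\in\CH(X\times Y)_\Lambda$ and $b\in\CH(Y\times Z)_\Lambda$, define $\mu(b,a)\in\CH(X\times Z)_\Lambda$ by
$$R(b)\circ R(a)=R\big(b\circ a+\mu(b,a)\big).$$

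\begin{proposition}\label{prop:defect}
The class $\mu(b,a)$ lies in $\CH^{\ge d+2}(X\times Z)_\Lambda$ and is killed by $m_d$.
\end{proposition}

\begin{proof}
By bilinearity we may take $a\in\CH^i$ and $b\in\CH^j$. Put $n=i+j-d_Y$ and
$$\gamma=\pr_{XZ*}\big(\tilde a\,\tilde b\,t_Y^{-1}\big)\in K_0(X\times Z)_{(p)}.$$
Then $R(b)\circ R(a)=\gamma\,t_X^{-1}$, so $\mu(b,a)=\ch(\gamma)-b\circ a$. By (K1), $\gamma$ lies in $F^n$ and its class in $\gr^n$ is $\varphi(b\circ a)$. Hence $\mu(b,a)$ is concentrated in degrees greater than $n$.

We have $\psi^r\tilde a=r^i\tilde a$ and $\psi^r\tilde b=r^j\tilde b$, and these equations persist on $X\times Y\times Z$. Therefore (K3) and \eqref{eq:todd} give
$$\psi^r\gamma=r^{i+j}\,\pr_{XZ*}\Big(\tilde a\,\tilde b\,\big(\theta^r(\Omega_Y)\,\psi^rt_Y\big)^{-1}\Big)=r^n\gamma .$$
Since $n\ge-d$ and $p-1\ge2d$, we have $n+2(p-1)>2d$. By Lemma~\ref{lem:eigen},
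$$\mu(b,a)=\ch_{n+p-1}(\gamma)\qquad\text{and}\qquad p\cdot\mu(b,a)=0 .$$

We claim that this class is zero when $i=0$ or $j=0$. By symmetry let $i=0$. Put $X_0=\Spec H^0(X,\cO_X)$. The fibres of $X\to X_0$ are geometrically connected, so $a$ is pulled back from $X_0\times Y$. By flat base change $\gamma$ is pulled back from $X_0\times Z$, and so $\ch(\gamma)$ is concentrated in degrees at most $d$. If $j\ge1$, then $n+p-1\ge d+1$ and the claim follows. If $j=0$, then $\gamma$ is even pulled back from the zero-dimensional scheme $X_0\times Z_0$, whereas $n+p-1\ge d\ge1$.

When $i,j\ge1$, the degree of $\mu(b,a)$ is $n+p-1\ge p+1-d\ge d+2$. If $p\ge3d$, this exceeds $\dim(X\times Z)$ and the class is zero. Only the primes dividing $m_d$ remain, and at each of them the class is killed by $p$.
\end{proof}

We can now conclude. Apply Proposition~\ref{prop:defect} with $X=\Spec k$. Since $\CH^{\ge d+2}(Z)=0$, we get $R(b)\circ\tilde a=\widetilde{b\circ a}$ for all $a\in\CH(Y)_\Lambda$. The same holds over any extension $k'/k$. In other words, the square
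\begin{equation}\label{eq:square}
\xymatrix@R=1.5em{
K_0(Y_{k'})_\Lambda\ar[r]^{R(b)}\ar[d]_{\ch}^\simeq&K_0(Z_{k'})_\Lambda\ar[d]^{\ch}_\simeq\\
\CH(Y_{k'})_\Lambda\ar[r]_b&\CH(Z_{k'})_\Lambda}
\end{equation}
commutes.

Let $\cI\subset C_d$ and $\cJ\subset N_d$ be the ideals of invisible correspondences killed by $m_d$. Lemma~\ref{lem:rost} gives $\cI^{d+1}=\cJ^{d+1}=0$, and \eqref{eq:square} gives $R(\cI)=\cJ$. The difference $R(b)\circ R(a)-R(b\circ a)$ is invisible by \eqref{eq:square}, and it is killed by $m_d$ by Proposition~\ref{prop:defect}. So it belongs to $\cJ$. Together with Lemma~\ref{lem:graph}, this shows that $R$ is an isomorphism of categories $C_d/\cI\simeq N_d/\cJ$ compatible with the functors from varieties.

Extend the two ideals to $\cC_d$ and $\cN_d$. Idempotents lift modulo nilpotent ideals, so $\cC_d/\cI$ and $\cN_d/\cJ$ are the idempotent completions of $C_d/\cI$ and $N_d/\cJ$. Hence $R$ extends to the equivalence \eqref{eq:main}. If $(3d-1)!$ is invertible, then so are $(2d)!$ and $m_d$, and both ideals vanish. \qed

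\section{Proof of Theorem~\ref{thm:sharp}}

Note that $\Lambda\subseteq\bbZ_{(p)}$. For odd $p$ we construct a product of $p$ curves and a line bundle on it whose Euler characteristic is less divisible by $p$ than the degree of any zero-cycle. Gaps of this kind are studied in \cite{ELW,Ko}. We then show that this gap is visible in the composition of correspondences.

\subsection{The algebras}
Let $k_1$ be the subfield of $E=k_0(x_1,\dots,x_p)$ fixed by the cyclic permutation $\sigma$ of the variables, and put $k_2=k_1(y_1,\dots,y_{p-1})$. For $j<p$, let $A_j$ be the cyclic $k_2$-algebra $(Ek_2/k_2,\sigma,y_j)$, of degree $p$. The $y_j$-adic valuation of a norm from $Ek_2$ is divisible by $p$. Hence the classes $[A_j]$ are linearly independent in $\mathrm{Br}(k_2)[p]$.

Suppose first that $p=2$. Take $k=k_2$, let $X=\Spec k$ be the empty product, and let $Y$ be the conic of $A_1$. Both motives of $X$ have endomorphism ring $\Lambda$, in which a rationally nil ideal is zero. Since $\chi(\cO_Y)=1$, the identity of $NC(X)$ factors through $NC(Y)$. An endomorphism of $\pi M(X)$ which factors through $\pi M(Y)$ is the degree of a zero-cycle on $Y$, so it lies in $2\Lambda$. This settles the case $p=2$.

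From now on $p$ is odd. Put $A_p=(A_1\otimes\dots\otimes A_{p-1})^\op$. For $1\le j\le p$, let $n_j$ be the degree of $A_j$, a power of $p$, and let $P_j$ be its Severi--Brauer variety. Set $Q=P_1\times\dots\times P_{p-1}$ and $P=Q\times P_p$. A bar denotes extension to an algebraic closure, and $h_j$ is the hyperplane class of $\bar P_j$.

The obstruction to descending $\cO(1,\dots,1)$ from $\bar P$ to $P$ is $\pm\sum_j[A_j]=0$. So it descends to a line bundle $L$, whose first Chern class becomes
$$c=h_1+\dots+h_p .$$
We bound cycles on $P$ by means of $K$-theory, in the manner of Karpenko \cite{Ka}.

\begin{lemma}\label{lem:SB}
The image of $\CH(P)$ in $\CH(\bar P)$ is contained in $\bbZ[c]+p\CH(\bar P)$.
\end{lemma}

\begin{proof}
As $L$ has degree one on the fibres, $P\to Q$ is a projective bundle, and $\CH(P)$ is generated over $\CH(Q)$ by $c_1(L)$. It suffices to show that $[\bar V]$ is divisible by $p$ for each integral $V\subset Q$ of positive codimension.

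By Quillen's computation (\cite[\S8, Thm.~4.1]{Q}; see \cite{Pe} for products), the image of $K_0(Q)$ in $K_0(\bar Q)$ is spanned by the classes
$$\mathrm{ind}\big(A_1^{\otimes i_1}\otimes\dots\otimes A_{p-1}^{\otimes i_{p-1}}\big)\,[\cO(-i_1,\dots,-i_{p-1})],\qquad0\le i_j<p.$$
By the independence of the $[A_j]$, this image lies in $\bbZ\cdot1+pK_0(\bar Q)$. The class $[\cO_{\bar V}]$ has rank zero, so it lies in $pK_0(\bar Q)$. Since $\gr K_0(\bar Q)=\CH(\bar Q)$ is torsion-free, $[\bar V]$ is divisible by $p$.
\end{proof}

\subsection{The curves}
The anticanonical bundle $H_j$ of $P_j$ is very ample and becomes $\cO(n_j)$ on $\bar P_j$. Let $S$ be the affine space $\prod_jH^0(P_j,H_j)^{\oplus(n_j-2)}$, and let $k=k_2(S)$. The $n_j-2$ generic sections of $H_j$ cut out a curve $C_j\subset(P_j)_k$. By Bertini's theorem it is smooth and geometrically connected. Its degree is $\delta_j=n_j^{\,n_j-2}$. Put $s=(p-1)/2$ and
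$$X=C_1\times\dots\times C_s,\qquad Y=C_{s+1}\times\dots\times C_p .$$
Both have dimension at most $(p+1)/2\le d$. Write $\delta_X=\prod_{j\le s}\delta_j$ and $\delta_Y=\prod_{j>s}\delta_j$.

By adjunction $\omega_{\bar C_j}=\cO(n_j(n_j-3))$. The K\"unneth formula and Riemann--Roch for curves give
\begin{equation}\label{eq:lambda}
\lambda:=\chi(X\times Y,L)=\prod_{j=1}^p\delta_j\Big(1-\frac{n_j(n_j-3)}2\Big)=\varepsilon\,\delta_X\delta_Y,\qquad\varepsilon\equiv1\pmod p .
\end{equation}

View $h_j=c_1(H_j)/n_j$ as a class of degree $\delta_j$ in $\CH^1(C_j)_\bbQ$. Let
$$V=\bbZ_{(p)}[h_1,\dots,h_p]/(h_1^2,\dots,h_p^2)=V_X\otimes V_Y,$$
where $V_X$ is generated by $h_1,\dots,h_s$ and $V_Y$ by the other variables.

\begin{lemma}\label{lem:generic}
We have $\CH(X\times Y)_\bbQ=V\otimes\bbQ$, and the image of $\CH(X\times Y)_\Lambda$ in this ring lies in $\bbZ_{(p)}[c]+pV$.
\end{lemma}

\begin{proof}
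The universal zero locus in $S\times P$ is a vector bundle over $P$, because the $H_j$ are globally generated. Its generic fibre over $S$ is $X\times Y$. By homotopy invariance and localization, the pull-back $\CH(P)\to\CH(X\times Y)$ is surjective. Since $\CH(P)_\bbQ=\CH(\bar P)_\bbQ$ and $h_j^2$ vanishes on $C_j$, the ring $\CH(X\times Y)_\bbQ$ is a quotient of $V\otimes\bbQ$. The degree pairing on $V\otimes\bbQ$ is perfect, so the quotient map is bijective. The second assertion now follows from Lemma~\ref{lem:SB}.
\end{proof}

\subsection{The obstruction}

\begin{lemma}\label{lem:trace}
Let $f\colon\pi M(X)\to\pi M(Y)$ and $g\colon\pi M(Y)\to\pi M(X)$ be morphisms with coefficients in $\Lambda$. If some power of $(gf)^2-\lambda\,gf$ is torsion, then $(gf)^Ng$ is torsion for some $N$.
\end{lemma}

\begin{proof}
Let $\phi_f,\phi_g\in\bbZ_{(p)}[c]+pV$ be the images of $f$ and $g$. On each of $V_X$, $V_Y$, $V$, write $\int$ for the coefficient of the product of all the variables. Define $\bbZ_{(p)}$-linear maps
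$$\Phi_f\colon V_X\to V_Y,\quad x\mapsto\int_Xx\,\phi_f,\qquad\qquad\Phi_g\colon V_Y\to V_X,\quad y\mapsto\int_Yy\,\phi_g .$$
On the subgroups $V_X\subset\CH(X)_\bbQ$ and $V_Y\subset\CH(Y)_\bbQ$, the correspondences $f$ and $g$ act as $\delta_X\Phi_f$ and $\delta_Y\Phi_g$. Put $\Phi=\Phi_g\Phi_f$. By the hypothesis and \eqref{eq:lambda}, $\Phi^2-\varepsilon\Phi$ is nilpotent. So every eigenvalue of $\Phi$ is $0$ or $\varepsilon$. Let $m$ be the multiplicity of $\varepsilon$.

Modulo $p$, the element $\phi_g$ is a polynomial in $c$. Hence the image of $\Phi_g$ modulo $p$ lies in the span of the powers $(h_1+\dots+h_s)^i$, $0\le i\le s$. As $\varepsilon$ is a unit, $m$ is at most the rank of $\Phi$ modulo $p$. Thus $m\le s+1<p$.

On the other hand,
$$m\,\varepsilon=\mathrm{tr}(\Phi)=\int\phi_f\,\phi_g ,$$
where the second equality is checked on pure tensors of $V_X\otimes V_Y$. Now $\int c^i=0$ for $i\ne p$, and $\int c^p=p!$. So $p$ divides $m$, and therefore $m=0$.

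It follows that $\Phi^N=0$ for some $N$, so that $(gf)^Ng$ acts as zero on $V_Y$. By Lemma~\ref{lem:generic}, a rational correspondence from $Y$ to $X$ is determined by its action on $V_Y$.
\end{proof}

Consider now the morphisms
$$u=[L]\colon NC(X)\to NC(Y),\qquad v=[\cO_{Y\times X}]\colon NC(Y)\to NC(X).$$
The second is the composite of $[\cO_Y]\colon NC(Y)\to NC(\Spec k)$ and $[\cO_X]\colon NC(\Spec k)\to NC(X)$. Consequently
$$vuv=\chi(X\times Y,L)\,v=\lambda\,v .$$
Since $v$ has rank one and $\lambda\neq0$, no power of $vu$ is torsion.

Suppose that a functor as in the statement exists. By fullness there are $f$ and $g$ mapping to $u$ and $v$. By faithfulness $(gf)^2-\lambda\,gf\in\cI$, so Lemma~\ref{lem:trace} shows that some $(gf)^Ng$ is torsion. Its image is $\lambda^Nv$. Hence a non-zero integer multiple of $v$, and so of $vu$, lies in $\cJ$. As $\cJ$ is rationally nil, some power of $vu$ is torsion. This is a contradiction. \qed

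\section{Remaining proofs}

\subsection*{Theorem~\ref{thm:objects}}
The quotient functor by a nilpotent ideal is full, is the identity on objects, and reflects isomorphisms. It therefore induces an additive bijection on isomorphism classes. Item (i) follows from Theorem~\ref{thm:main}, and items (ii) and (iii) follow from (i). \qed

\subsection*{Theorem~\ref{thm:unit}}
Put $G=K_0(X)_\Lambda$. Since $NC(X)$ is of unit type, $G$ is free of finite rank, the pairing $\chi(xy)$ is unimodular, and
\begin{equation}\label{eq:diag}
[\cO_\Delta]=\sum_ie_i^\vee\boxtimes e_i
\end{equation}
for any pair of dual bases. The same holds over every field extension. By rational Riemann--Roch the intersection pairing on $\CH(X)_\bbQ$ is perfect, so $\gr^iG$ and $\gr^{d-i}G$ have the same rank. Let $\bar F^i$ be the saturation of $F^i$ in $G$. Since $F^i\cdot F^{d+1-i}=0$, we get $(\bar F^i)^\perp=\bar F^{d+1-i}$.

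\smallskip
\emph{Step 1: $\gr G$ is torsion-free.} Localize at a prime $p$ which is not invertible in $\Lambda$, so that $p\ge d-1$. Let $r>0$ be a primitive root modulo $p$. The operation $\psi^r$ preserves the filtration and acts on $\gr^i$ by $r^i$; see \cite{So}. By the Chinese remainder theorem, $G=\bigoplus_{j\in\bbZ/(p-1)}G_j$ as a filtered module, with $\gr^iG_j=0$ unless $i\equiv j$.

A class of order $p$ in $\gr^iG$ is thus represented by some $x\neq0$ with $px\in F^{i+p-1}$. As $G$ is free, this forces $i\le d-p+1\le2$. The group $\gr^0G$ is free. So is $\gr^1G=\Pic(X)_{(p)}$: if $L$ is a torsion line bundle, then $[L]-1$ is torsion, hence zero in $G$, and so $c_1(L)=0$ in $\Pic(X)_{(p)}$.

The case $i=2$, $d=p+1$ remains, and there it suffices to show that $F^d=\bar F^d$. This module has rank one, so we need only find an element of $F^d$ with $\chi=1$. As $F^1/F^2$ is free and non-zero, there are $x\in F^1$ and $y\in(F^2)^\perp=\bar F^{d-1}$ with $\chi(xy)=1$. If $p=2$, then $y\in\bar F^2=F^2$ and we take $xy$. If $p$ is odd, write $y=\sum y_j$ with $y_j\in G_j$. For $j\not\equiv d-1\equiv1$ we have $y_j\in\bar F^d\subset x^\perp$. Since $\gr G_1$ is torsion-free, $y_1\in F^{d-1}$, and we take $xy_1$.

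\smallskip
\emph{Step 2: splitting off Lefschetz motives.} Return to coefficients in $\Lambda$. Choose a basis $e_i\in F^{a_i}$ adapted to the filtration. Then $e_i^\vee\in(F^{a_i+1})^\perp=F^{d-a_i}$. Let $z_i$ and $z_i^\vee$ be cycles lifting their classes in $\gr^{a_i}$ and $\gr^{d-a_i}$. The $z_i^\vee\times z_i$ are orthogonal projectors of $M(X)$ whose images are powers of the Lefschetz motive. It remains to show that the projector
$$\rho=[\Delta]-\sum_iz_i^\vee\times z_i$$
is zero. By \eqref{eq:diag} we have $\varphi(\rho)=0$, so $(d-1)!\,\rho=0$ by (K2). We are done unless $d-1$ is a prime $p$ not invertible in $\Lambda$. In that case $p\rho=0$, and $p$ is not the characteristic. We localize at $p$ again.

\smallskip
\emph{Step 3: the case $d=p+1$.} For an extension $k'/k$, consider the Brown--Gersten--Quillen spectral sequence
$$E_2^{i,j}=H^i(X_{k'},\cK_{-j})\Rightarrow K_{-i-j}(X_{k'}).$$
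It is multiplicative from $E_2$ on and compatible with flat pull-back and proper push-forward \cite{Gi}. So $\rho$ acts on it. The action on $E_\infty$ is zero, because $\varphi(\rho)=0$. By (K2) we get $\rho\CH^i(X_{k'})=0$ for $i\le p$.

Adams operations commute with the differentials and act by $r^i$ on $E^{i,-i}$ and $E^{i-1,-i}$. Hence the differential of $E_e$ arriving at $E_e^{d,-d}$ vanishes $p$-locally unless $p-1$ divides $e-1$; see \cite{So,Me}. It also vanishes for $e=d$, since global units are permanent cycles. Only $e=p$ is left, with source $E_p^{1,-2}$. This term receives no differentials, and its other differentials vanish on the summand cut out by $\rho$. We obtain an isomorphism
\begin{equation}\label{eq:BGQ}
\rho\,H^1(X_{k'},\cK_2)\simeq\rho\,\CH^d(X_{k'}).
\end{equation}

Write $B^n(k')=\rho H^n(X_{k'},\bbZ_{(p)}(2))$, so that $B^3(k')$ is the left side of \eqref{eq:BGQ}. By the Merkurjev--Suslin theorem, $H^n(-,\bbZ/p(2))=H^n_\et(-,\mu_p^{\otimes2})$ for $n\le2$; see \cite{GL}. As $p\rho=0$, there are exact sequences
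\begin{equation}\label{eq:bock}
0\to B^n(k')\to\rho H^n_\et(X_{k'},\mu_p^{\otimes2})\to B^{n+1}(k')\to0\qquad(n\le2).
\end{equation}

Let $k'$ first be algebraically closed. As in Step 1, $\Pic(X_{k'})$ has no $p$-torsion. So $H^1_\et(X_{k'},\mu_p^{\otimes2})=0$ and the Albanese variety is trivial. The first fact gives $B^2(k')=0$. By Roitman's theorem \cite{Bl}, the $p$-torsion of $\CH^d(X_{k'})$ embeds in the Albanese variety, so \eqref{eq:BGQ} gives $B^3(k')=0$. Thus $\rho$ kills $H^n_\et(X_{k'},\mu_p^{\otimes2})$ for $n\le2$.

By the Hochschild--Serre spectral sequence the same is true for arbitrary $k'$. Then \eqref{eq:bock} and \eqref{eq:BGQ} give $\rho\CH^d(X_{k'})=0$. So $\rho$ is invisible. Being idempotent, it is zero by Lemma~\ref{lem:rost}. \qed

\end{document}
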